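\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\lk}{{\rm lk}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}_{2}}
\newcommand{\E}{{\mathbb E}}

\begin{document}

\title{Conway-Gordon theorems for all finite type invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nikkuni lifted the Conway-Gordon congruences to identities between the second Conway coefficient and squared linking numbers, and Morishita-Nikkuni extended these to all complete graphs. We prove such an identity for every Vassiliev invariant. For an invariant of order $k$ and $n\ge 3k$, it expresses the sum over the Hamiltonian knots of a spatial complete graph on $n$ vertices by the sums over cycles of lengths $2k+1,\ldots,3k-1$ and the linking numbers of $k$ disjoint triangles. In each order we give an invariant whose sums satisfy no further linear relation. As an application of the method, we show that in every spatial complete graph on $n$ vertices asymptotically half of the Hamiltonian knots have Arf invariant one, and each knot type accounts for a proportion $O(2^{-n^{1/27}})$ of them. In particular, almost all Hamiltonian knots are non-trivial.
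\end{abstract}

\maketitle

\section{Introduction}

A {\it spatial embedding} of a graph means a piecewise linear embedding into ${\mathbb R}^{3}$. We write $K_{n}$ for the complete graph on $n$ vertices, $\Gamma_{m}(K_{n})$ for the set of its cycles with $m$ edges, and $\Gamma_{3,3}(K_{n})$ for the set of unordered pairs of disjoint $3$-cycles. For a spatial embedding $f$ of $K_{n}$, the knots $f(\gamma)$ with $\gamma\in\Gamma_{n}(K_{n})$ are called {\it Hamiltonian}. The linking number is denoted by $\lk$, and the coefficient of $z^{k}$ in the Conway polynomial by $a_{k}$. Modulo two, $a_{2}$ is the Arf invariant. Our starting point is the following pair of results.

\begin{Theorem}\label{CG} {\rm (Conway-Gordon \cite{CG83})}
The sum $\sum_{\lambda\in\Gamma_{3,3}(K_{6})}\lk(f(\lambda))$ is odd for every spatial embedding $f$ of $K_{6}$. The sum $\sum_{\gamma\in\Gamma_{7}(K_{7})}a_{2}(f(\gamma))$ is odd for every spatial embedding $f$ of $K_{7}$.
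\end{Theorem}

\begin{Theorem}\label{MN} {\rm (Nikkuni \cite{N09} for $n=6$, Morishita-Nikkuni \cite{MN19})}
Every spatial embedding $f$ of $K_{n}$, $n\ge 6$, satisfies
\[
\frac{1}{(n-5)!}\sum_{\gamma\in\Gamma_{n}(K_{n})}a_{2}(f(\gamma))-\sum_{\gamma\in\Gamma_{5}(K_{n})}a_{2}(f(\gamma))
=\frac12\bigg\{\sum_{\lambda\in\Gamma_{3,3}(K_{n})}\lk(f(\lambda))^{2}-\binom{n-1}{5}\bigg\}.
\]
\end{Theorem}

An integral formula for $K_{7}$ was also given in \cite{N09}. These formulas, and the later ones that we know of (see for example \cite{N22}), concern invariants of order two. Ohyama-Taniyama \cite{OT01} studied sums of Vassiliev invariants over the knots in a spatial graph in general. The first aim of this paper is to extend Theorem \ref{MN} to every order.

Let $k\ge 2$, and let $v$ be a $\Q$-valued Vassiliev invariant of unoriented knots of order at most $k$. (An invariant of oriented knots may be summed over the two orientations.) Let $W_{v}$ be its weight system on chord diagrams with $k$ chords, which we regard as perfect matchings of the points $1,\ldots,2k$ of a circle. For an ordered link $L=(L_{1},\ldots,L_{k})$ we put
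\[
\Lambda_{v}(L)=\sum_{D}W_{v}(D)\prod_{\{a,b\}\in D}\lk(L_{\lceil a/2\rceil},L_{\lceil b/2\rceil}),
\]
where $D$ runs over the matchings containing no pair $\{2i-1,2i\}$. Each component occurs twice in each product, so orientations do not matter. Next, $v$ is a linear function of the Kontsevich invariant, and we let $\kappa(v)\in\Q$ be the value of this function on the diagram without chords; see section 2. For instance,
\begin{equation}\label{kappa}
\sum_{k\ge 0}\kappa(a_{k})z^{k}=\frac{z}{2\,{\rm arcsinh}(z/2)}=1+\frac{z^{2}}{24}-\frac{17z^{4}}{5760}+\cdots.
\end{equation}
Finally, let $\Theta_{k}(K_{n})$ be the set of ordered $k$-tuples of mutually disjoint $3$-cycles of $K_{n}$, and put
\[
S_{m}(f)=\sum_{\gamma\in\Gamma_{m}(K_{n})}v(f(\gamma)).
\]

\begin{Theorem}\label{main1}
Let $n\ge 3k$. Every spatial embedding $f$ of $K_{n}$ satisfies
\begin{eqnarray*}
&&\frac{S_{n}(f)}{(n-2k-1)!}+\sum_{m=2k+1}^{3k-1}\frac{(-1)^{3k-m}}{(m-2k-1)!}\binom{n-m-1}{n-3k}S_{m}(f)\\
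&=&\frac12\bigg\{\frac{1}{k!}\sum_{\lambda\in\Theta_{k}(K_{n})}\Lambda_{v}(f(\lambda))-(-1)^{k}(2k)!\binom{n-1}{3k-1}\kappa(v)\bigg\}.
\end{eqnarray*}
\end{Theorem}

For $v=a_{2}$ we have $\Lambda_{v}=\lk^{2}$ and $\kappa(v)=1/24$, which gives Theorem \ref{MN}. Let $v_{3}$ be the invariant of order three with values $0$, $1$ and $-1$ on the trivial knot, the right-handed trefoil and the left-handed trefoil. For $v=v_{3}$ and $n=9$ the theorem reads
\begin{equation}\label{K9}
S_{9}(f)-2S_{8}(f)+2S_{7}(f)=5\sum\lk(L_{1},L_{2})\,\lk(L_{2},L_{3})\,\lk(L_{3},L_{1}),
\end{equation}
where the sum is over the $280$ unordered links of three triangles in $f(K_{9})$. We deduce Theorem \ref{main1} from a statement about cycles of all lengths.

\begin{Theorem}\label{main2}
Let $n\ge 3k$, and let $f$ be a spatial embedding of $K_{n}$. There is a polynomial $\Phi(x)$ of degree at most $k$ with the following properties.

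\noindent
{\rm (1)} For $2k+1\le m\le n$, the mean of $v(f(\gamma))$ over $\Gamma_{m}(K_{n})$ is $\Phi(m)$.

\noindent
{\rm (2)} $\Phi(0)=\kappa(v)$.

\noindent
{\rm (3)} The coefficient of $x^{k}$ is the mean of $\Lambda_{v}(f(\lambda))$ over $\Theta_{k}(K_{n})$, divided by $6^{k}k!$.
\end{Theorem}

By (1) and (2), each $S_{m}$ with $m>3k$ is a linear combination of $1,S_{2k+1},\ldots,S_{3k}$. In every order this is the complete list of relations, in the following sense.

\begin{Theorem}\label{main3}
Let $v=a_{k}$ if $k$ is even, and $v=v_{3}a_{k-3}$ if $k$ is odd. For $n\ge 3k$, the functions $1,S_{3},S_{4},\ldots,S_{3k}$ on the set of spatial embeddings of $K_{n}$ are linearly independent. In particular, the bound $2k+1$ in Theorem \ref{main2} is best possible.
\end{Theorem}

We also obtain a congruence in every order. For $v=a_{2}$ it is the congruence modulo $(n-5)!$ of \cite{MN19}, whose case $n=7$ is the second half of Theorem \ref{CG}.

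\begin{Corollary}\label{cong}
If $v$ is integer valued and $n\ge 3k$, then for every spatial embedding $f$ of $K_{n}$ the number
\[
S_{n}(f)-(-1)^{k}\frac{(2k)!}{2}\kappa(v)\,(n-2k-1)!\binom{n-1}{3k}
\]
is an integer multiple of $(n-2k-1)!/(k-1)!$.
\end{Corollary}

Our second aim is to use invariants of high order to count non-trivial Hamiltonian knots. There are at least three in every spatial $K_{8}$ \cite{H10}. For $n\ge 9$ there are at least $(n-1)!/7!$ \cite{BBFHL07}, which is a proportion $1/2520$ of all Hamiltonian knots; see \cite{MN19} for a discussion and for rectilinear embeddings. The earlier bounds known to us give no more than a small fixed proportion. We show that the proportion tends to one, uniformly in the embedding.

Let $p_{J}(x)\in{\mathbb Z}[x^{\pm1}]$ be the zeroth coefficient polynomial of the HOMFLYPT polynomial of a knot $J$, normalized as in (\ref{skein}) below. Define integers $c_{k}(J)$ by $p_{J}(x)=\sum_{k\ge0}c_{k}(J)(x-1)^{k}$. Then $c_{0}=1$, $c_{1}=0$ and $c_{2}=-a_{2}$.

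\begin{Theorem}\label{main4}
Let $d=\lfloor n^{1/27}\rfloor\ge 2$, and let $f$ be a spatial embedding of $K_{n}$. For $b=(b_{2},\ldots,b_{d})\in\F^{d-1}$, let $\pi(b)$ be the proportion of $\gamma\in\Gamma_{n}(K_{n})$ such that $c_{k}(f(\gamma))\equiv b_{k}\pmod 2$ for all $k=2,\ldots,d$. Then
\[
\sum_{b\in\F^{d-1}}\big|\pi(b)-2^{1-d}\big|=O(d\,3^{-d}),
\]
where the implied constant is absolute.
\end{Theorem}

\begin{Corollary}\label{almost}
In every spatial embedding of $K_{n}$, the proportion of Hamiltonian knots with Arf invariant one is $1/2+O(2^{-n^{1/27}})$. The proportion of those of any given knot type, in particular of the trivial ones, is $O(2^{-n^{1/27}})$. The implied constants are absolute.
\end{Corollary}

We have not optimized the exponent $1/27$. One would like a bound $e^{-cn}$ for the proportion of trivial knots. We do not prove this, and we do not know whether it is true.

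Theorems \ref{main2} and \ref{main4} also apply to random polygons with independent vertices; see Example \ref{random}. For the related Petaluma model, Even-Zohar, Hass, Linial and Nowik showed that the moments of $a_{2}$ and $v_{3}$ are polynomials \cite{EHLN16}, and that the probability of each knot type tends to zero \cite{EHLN18}. The cancellation which bounds the degree in Theorem \ref{main2} is in the spirit of \cite{EHLN16}.

Section 2 contains the formula on which all our proofs rest. Theorems \ref{main1}, \ref{main2}, \ref{main3} and Corollary \ref{cong} are proved in section 3, and Theorem \ref{main4} and Corollary \ref{almost} in section 4.

\section{Finite type invariants of constituent knots}

For a compact oriented $1$-manifold $X$, let ${\mathcal A}(X)$ be the completed rational space of Jacobi diagrams on $X$. Let $Z$ be the Kontsevich invariant of framed oriented tangles with bracketed endpoints, and let $\nu$ be its value on the $0$-framed trivial knot. We do not divide $Z$ by $\nu$. We use the following standard facts; see \cite{BN95}, \cite{LM96}, \cite[Chapter 6]{O02}, and \cite{BGRT02} for the last part of (Z3).

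\smallskip
\noindent
(Z1) $Z$ respects composition and juxtaposition of tangles. Its value on a cup is $\nu^{1/2}$, which is group-like and has no term of degree one.

\noindent
(Z2) Deleting a component of a tangle kills the diagrams with a leg on that component. Reversing a component multiplies a diagram by $-1$ for each leg on it.

\noindent
(Z3) The values of $Z$ are group-like. For a $2$-component link, the chord joining the components has coefficient $\lk$. Suppose that $X$ is a union of arcs. Let $\chi$ send a uni-trivalent diagram whose legs are labeled by the arcs to the average of all ways of attaching the legs to their arcs. Then $\chi$ is an isomorphism onto ${\mathcal A}(X)$, and $\chi^{-1}$ of a group-like element is the exponential, for disjoint union, of a series of connected diagrams.

\noindent
(Z4) If $v$ has order at most $k$, there is a unique linear function $\hat v$ on ${\mathcal A}(S^{1})$ which vanishes in degrees above $k$ and on diagrams with an isolated chord, and satisfies $v=\hat v\circ Z$. In degree $k$ it equals $W_{v}$.
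\smallskip

The constant $\kappa(v)$ is by definition the value of $\hat v$ on the circle without chords. The weight system $W_{a_{k}}$ takes the value $1$ if surgery along all the chords yields one circle, and $0$ otherwise. By Bar-Natan and Garoufalidis \cite{BNG96}, if $Z_{k}$ is the part of $Z$ of degree $k$, then
\[
\sum_{k\ge0}W_{a_{k}}(Z_{k}(J))h^{k}=\frac{h}{z}\sum_{k\ge0}a_{k}(J)z^{k},\qquad z=2\sinh(h/2).
\]
Hence $\sum_{k}\kappa(a_{k})z^{k}=z/h$, which is (\ref{kappa}).

Let ${\mathcal C}$ be the space of rational $1$-chains of $K_{n}$, so that reversing an oriented edge $e$ gives $-e$. We work in the completed tensor algebra of ${\mathcal C}$ and write its product by juxtaposition. We call two closed chains {\it disjoint} if their supports have no common vertex. Once $f$ is fixed, we write $\lk(C,C')$ for the linking number of their images, extended bilinearly. The next proposition is a form of the extension of $Z$ to spatial graphs, for which see \cite{MO97}.

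\begin{Proposition}\label{trace}
Let $f$ be a spatial embedding of $K_{n}$, and let $v$ have order at most $k$. There are a linear function $\tau$ on the completed tensor algebra of ${\mathcal C}$ and a symmetric bilinear form $l$ on ${\mathcal C}$ with the following properties.

\noindent
{\rm (1)} If a cycle $\gamma$ runs through the oriented edges $e_{1},\ldots,e_{m}$ in this order, then
\[
v(f(\gamma))=\tau\big(\exp(e_{1})\exp(e_{2})\cdots\exp(e_{m})\big).
\]

\noindent
{\rm (2)} $\tau(xy)=\tau(yx)$, $\tau(1)=\kappa(v)$, and $\tau$ vanishes in degrees above $2k$.

\noindent
{\rm (3)} For $x_{1},\ldots,x_{2k}\in{\mathcal C}$ we have
\[
\tau(x_{1}\cdots x_{2k})=\sum_{D}W_{v}(D)\prod_{\{a,b\}\in D}l(x_{a},x_{b}),
\]
where $D$ runs over all perfect matchings of $1,\ldots,2k$.

\noindent
{\rm (4)} $l(C,C')=\lk(C,C')$ for disjoint closed chains $C$ and $C'$.
\end{Proposition}

\begin{proof}
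Fix an orientation of each edge. Move $f$ by an ambient isotopy so that the vertices lie on a horizontal line and the edges lie above it. Cutting off the vertices leaves a tangle $T$ with one arc for each edge, in which the endpoints belonging to any one vertex are consecutive. Choose a framing, and a bracketing in which the endpoints of each vertex are enclosed in a bracket of their own.

Insert $\nu^{1/2}$ on every arc of $Z(T)$, and let $\zeta$ be the image of the result under $\chi^{-1}$. By (Z3), $\zeta$ is the exponential of a series of connected diagrams. Write the part of degree one of this series as $\frac12\sum_{e,e'}l(e,e')I_{e,e'}$, where $I_{e,e'}$ is a segment with labels $e$ and $e'$, and $l$ is symmetric. A connected diagram of degree $i$ has at most $i+1$ legs. So a diagram of degree at most $k$ has at most $2k$ legs, with equality only if it consists of $k$ segments.

The knot $f(\gamma)$ is obtained from $T$ by deleting the arcs outside $\gamma$, reversing some of the others, and attaching $m$ cups. The two remaining endpoints at a vertex of $\gamma$ are bracketed together, so no associator is needed. The $m$ factors $\nu^{1/2}$ of the cups are accounted for by those inserted on the $m$ edges. By (Z1) and (Z2), $Z(f(\gamma))$ is therefore obtained from $\zeta$ as follows. Discard the diagrams with a label outside $\gamma$. Multiply by $-1$ for each leg whose label is oriented against $\gamma$. If a diagram has $r_{e}$ legs labeled $e$, attach them to the arc $e$ of the circle $\gamma$, averaging over the $r_{e}!$ possible orders.

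Now let $e_{1},\ldots,e_{j}$ be edges, not necessarily distinct, with their fixed orientations. For each diagram of $\zeta$ with $j$ legs, sum over all ways of attaching the legs bijectively to the points $1,\ldots,j$ of a circle so that the leg at $i$ has label $e_{i}$. Apply $\hat v$ to the total, and call the result $\tau(e_{1}\cdots e_{j})$. Extend $\tau$ linearly. Then (1) is the description of $Z(f(\gamma))$ just given, the factors $1/r_{e}!$ being supplied by the exponentials. Assertion (2) follows from the definition and the bound on the number of legs.

In degree $2k$ only the term $(\frac12\sum l(e,e')I_{e,e'})^{k}/k!$ contributes. Each matching arises from $2^{k}k!$ attachments, which gives (3). Finally, the same description of $Z$ applies to a pair of disjoint oriented cycles $C,C'$, and shows that the chord joining them has coefficient $l(C,C')$. So (4) follows from (Z3) and bilinearity.
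\end{proof}

We also need the weight systems of the invariants $c_{k}$. The polynomial $p_{J}$ is an invariant of unoriented knots which equals $1$ on the trivial knot. If $J_{+}$ and $J_{-}$ differ at one crossing, and smoothing that crossing gives the link $J_{1}\cup J_{2}$, then by \cite{LM87}
\begin{equation}\label{skein}
p_{J_{+}}-x\,p_{J_{-}}=(1-x)\,x^{\lk(J_{1},J_{2})}p_{J_{1}}p_{J_{2}}.
\end{equation}
For a chord diagram $D$, put $w(D)=\sum_{I}(-1)^{|I|}$, where $I$ runs over the sets of pairwise non-crossing chords of $D$, the empty set included. The following is presumably well known.

\begin{Proposition}\label{weight}
The invariant $c_{k}$ has order at most $k$, and its weight system is $w$.
\end{Proposition}

\begin{proof}
Put $h=x-1$. By (\ref{skein}),
\[
p_{J_{+}}-p_{J_{-}}=h\big(p_{J_{-}}-x^{\lk(J_{1},J_{2})}p_{J_{1}}p_{J_{2}}\big).
\]
We show by induction that $p$ takes the value $w(D)h^{k}+O(h^{k+1})$ on a singular knot with $k$ double points and chord diagram $D$. For $k=0$ this holds because $p_{J}(1)$ is unchanged by crossing changes.

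For $k>0$, apply the displayed formula at a chord $\alpha$, and take the alternating sum over the other double points. Let $D_{1}$ and $D_{2}$ consist of the chords lying on either side of $\alpha$. A chord crossing $\alpha$ is a double point between $J_{1}$ and $J_{2}$. It affects only the factor $x^{\lk}$, and so contributes a factor $h$. Thus the value is
\[
\big(w(D\setminus\alpha)-w(D_{1})w(D_{2})\big)h^{k}+O(h^{k+1}).
\]
The coefficient equals $w(D)$, as one sees by separating the sets $I$ which contain $\alpha$.
\end{proof}

In particular $c_{1}=0$. Also $c_{2}=-a_{2}$, since both sides vanish on the trivial knot and have the same weight system.

\section{Proofs of Theorems \ref{main1}, \ref{main2} and \ref{main3}}

We write $A_{m}=S_{m}(f)/|\Gamma_{m}(K_{n})|$ for the mean of $v$ over the $m$-cycles, and recall that $|\Gamma_{m}(K_{n})|=n!/(2m(n-m)!)$.

\begin{proof}[Proof of Theorem \ref{main2}]
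Put $\eta(e)=\exp(e)-1$. For a directed path $q$ with edges $e_{1},\ldots,e_{r}$, put $\eta(q)=\eta(e_{1})\cdots\eta(e_{r})$. For a sequence ${\bf r}=(r_{1},\ldots,r_{c})$ of positive integers with sum $|{\bf r}|$, let
\[
t({\bf r})=\E\,\tau\big(\eta(q_{1})\cdots\eta(q_{c})\big),
\]
where $(q_{1},\ldots,q_{c})$ is a uniformly random tuple of vertex-disjoint directed paths with $r_{1},\ldots,r_{c}$ edges. If there is no such tuple, let $t({\bf r})=0$.

Let $2k+1\le m\le n$. Choose a uniformly random sequence of $m$ distinct vertices, and let $e_{i}$ $(i\in{\mathbb Z}/m)$ be the edges of the corresponding cycle. In Proposition \ref{trace} (1), expand the product of the factors $1+\eta(e_{i})$ as a sum over the subsets of ${\mathbb Z}/m$. The empty set contributes $\kappa(v)$, and subsets with more than $2k$ elements contribute $0$. Any other subset is proper, so it splits into maximal runs of consecutive edges. These runs are vertex-disjoint paths. If their lengths in cyclic order are ${\bf r}$, the expected contribution of the subset is $t({\bf r})$, by the cyclic invariance of $\tau$.

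A subset with a distinguished first run and with run lengths ${\bf r}$ is determined by its starting point and by $c$ positive gaps of total length $m-|{\bf r}|$. Each subset with $c$ runs has $c$ choices of first run. Hence
\begin{equation}\label{runs}
A_{m}=\kappa(v)+\sum_{c\ge1}\ \sum_{\substack{{\bf r}=(r_{1},\ldots,r_{c})\\ |{\bf r}|\le 2k}}\frac{m}{c}\binom{m-|{\bf r}|-1}{c-1}t({\bf r}).
\end{equation}
Since $m-|{\bf r}|-1\ge0$, each binomial coefficient agrees with the corresponding polynomial in $m$ of degree $c-1$. Let $\Phi$ be the polynomial on the right of (\ref{runs}). It satisfies (1) and (2).

Reversing one path $q_{i}$ to $\bar q_{i}$ preserves the distribution of the tuple. So in the definition of $t({\bf r})$ we may replace each $\eta(q_{i})$ by $\frac12(\eta(q_{i})+\eta(\bar q_{i}))$. This element has no terms of degree below two. Its part of degree two is
\[
\tfrac12e^{2}\ \text{ if }q_{i}=(e),\qquad \tfrac12(ee'+e'e)\ \text{ if }q_{i}=(e,e'),\qquad 0\ \text{ if }r_{i}\ge3.
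\]
Therefore $t({\bf r})=0$ for $c>k$, and $\Phi$ has degree at most $k$. For $c=k$ only these parts of degree two contribute, so the coefficient of $x^{k}$ in $\Phi$ is $\frac{1}{k!}\sum_{{\bf r}\in\{1,2\}^{k}}t({\bf r})$.

Choose $k$ disjoint ordered triples of vertices at random. Let $e_{i},e_{i}',e_{i}''$ be the consecutive edges of the $i$-th triangle, and put $T_{i}=e_{i}+e_{i}'+e_{i}''$. Taking $q_{i}=(e_{i})$ or $(e_{i},e_{i}')$, we obtain
\[
\sum_{{\bf r}\in\{1,2\}^{k}}t({\bf r})=\E\,\tau\bigg(\prod_{i=1}^{k}\frac{e_{i}^{2}+e_{i}e_{i}'+e_{i}'e_{i}}{2}\bigg)=\frac{1}{6^{k}}\,\E\,\tau(T_{1}^{2}\cdots T_{k}^{2}).
\]
The second equality comes from averaging over the three rotations of each triple. A matching which contains a pair $\{2i-1,2i\}$ has an isolated chord, and hence weight zero. So by Proposition \ref{trace} (3) and (4), $\tau(T_{1}^{2}\cdots T_{k}^{2})$ is the value of $\Lambda_{v}$ on the link formed by the triangles. This proves (3).
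\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The polynomial $(\Phi(x)-\kappa(v))/x$ has degree at most $k-1$. Its divided difference at the $k$ nodes $2k+1,\ldots,3k-1,n$ is therefore the coefficient of $x^{k}$ in $\Phi$. Since $|\Theta_{k}(K_{n})|=n!/(6^{k}(n-3k)!)$, this coefficient is
\[
\frac{(n-3k)!}{k!\,n!}\sum_{\lambda\in\Theta_{k}(K_{n})}\Lambda_{v}(f(\lambda)).
\]
The divided difference of $1/x$ is $(-1)^{k-1}$ divided by the product of the nodes. At each node $m$ we have $\Phi(m)/m=2(n-m)!S_{m}(f)/n!$. Thus
\begin{eqnarray*}
&&\frac{2(n-3k)!\,S_{n}(f)}{n!\,(n-2k-1)!}+\sum_{m=2k+1}^{3k-1}\frac{2(-1)^{3k-m}(n-m-1)!\,S_{m}(f)}{n!\,(m-2k-1)!\,(3k-1-m)!}\\
&=&\frac{(n-3k)!}{k!\,n!}\sum_{\lambda\in\Theta_{k}(K_{n})}\Lambda_{v}(f(\lambda))+\frac{(-1)^{k-1}(2k)!}{n\,(3k-1)!}\kappa(v).
\end{eqnarray*}
Multiplying by $n!/(2(n-3k)!)$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cong}]
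Put $\beta=(-1)^{k}(k-1)!(2k)!\kappa(v)/2$. Multiplying Theorem \ref{main1} by $(k-1)!$, we get
\[
\frac{(k-1)!\,S_{n}(f)}{(n-2k-1)!}\equiv\frac{1}{2k}\sum_{\lambda\in\Theta_{k}(K_{n})}\Lambda_{v}(f(\lambda))-\beta\binom{n-1}{3k-1}\pmod{{\mathbb Z}}.
\]
For $n=3k$ the left side is an integer. So, for general $n$, the tuples $\lambda$ on any fixed set of $3k$ vertices contribute $\beta$ modulo ${\mathbb Z}$ to the first term on the right. The right side is then congruent to $\beta\binom{n}{3k}-\beta\binom{n-1}{3k-1}=\beta\binom{n-1}{3k}$, as required.
\end{proof}

\begin{Example}\label{ex}
(1) Among the $15$ matchings of six points, $W_{v_{3}}$ is $2$ on the one with three mutually crossing chords, and $1$ on the three in which one chord crosses two parallel chords. The others have an isolated chord. Hence, writing $\ell_{ij}=\lk(L_{i},L_{j})$, we have $\Lambda_{v_{3}}=5\ell_{12}\ell_{23}\ell_{31}$. Passing to the mirror image of $f$ changes the sign of every $A_{m}$, so Theorem \ref{main2} with $n\ge10$ shows that $\kappa(v_{3})=0$. This gives (\ref{K9}).

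(2) There are $21$ matchings of eight points with $W_{a_{4}}=1$. Sorting them gives
\begin{eqnarray*}
\Lambda_{a_{4}}&=&\ell_{12}^{2}\ell_{34}^{2}+\ell_{13}^{2}\ell_{24}^{2}+\ell_{14}^{2}\ell_{23}^{2}\\
&&+6(\ell_{12}\ell_{23}\ell_{34}\ell_{41}+\ell_{12}\ell_{24}\ell_{43}\ell_{31}+\ell_{13}\ell_{32}\ell_{24}\ell_{41}).
\end{eqnarray*}
By (\ref{kappa}), for $v=a_{4}$ every spatial embedding $f$ of $K_{12}$ satisfies
\[
S_{12}(f)-3S_{11}(f)+6S_{10}(f)-6S_{9}(f)=3\sum\Lambda_{a_{4}}(L)+357,
\]
where $L$ runs over the unordered links of four triangles in $f(K_{12})$.
\end{Example}

\begin{proof}[Proof of Theorem \ref{main3}]
The weight system of a product is given by $W_{uu'}(D)=\sum W_{u}(D')W_{u'}(D\setminus D')$, summed over the subdiagrams $D'$ of the appropriate size. So in both cases $W_{v}$ is non-negative, and $W_{v}(D)>0$ for some $D$. Suppose that $\sum_{m=3}^{3k}\beta_{m}A_{m}$ does not depend on $f$. We must show that every $\beta_{m}$ is zero.

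Place the $2k$ endpoints of $D$ in any way on oriented edges of $K_{n}$. There is a singular embedding of $K_{n}$ whose $k$ double points identify the two ends of each chord. Consider the alternating sum of $v(f(\gamma))$ over its $2^{k}$ resolutions $f$. It is zero unless $\gamma$ contains all the edges which carry endpoints. In that case it is the weight of the chord diagram induced on $\gamma$, multiplied by $-1$ for each endpoint on an edge oriented against $\gamma$. The alternating sum of the constant $\sum\beta_{m}A_{m}$ is zero.

For $3\le m\le 2k$, place the endpoints in their cyclic order along one $m$-cycle, with at least one on each edge. No other cycle contributes, so $\beta_{m}=0$.

For $1\le c\le k$, divide the endpoints into $c$ consecutive groups of positive even size, and place these on $c$ vertex-disjoint edges. All the signs are now positive. For $m\ge 2k+1$, the proportion of oriented $m$-cycles which contain the $c$ edges in a prescribed cyclic order and with prescribed directions is
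\[
\frac{(n-2c)!}{n!}\,m\binom{m-c-1}{c-1}.
\]
One such prescription induces $D$. So the alternating sum of $A_{m}$ is $m\binom{m-c-1}{c-1}$ times a positive number independent of $m$. For $c=1,\ldots,k$ these polynomials span the same space as $m,m^{2},\ldots,m^{k}$. Hence $\sum_{m=2k+1}^{3k}\beta_{m}m^{c}=0$ for $c=1,\ldots,k$, and the remaining $\beta_{m}$ vanish by Vandermonde's determinant.
\end{proof}

\section{Applications to the distribution of Hamiltonian knots}

To prove Theorem \ref{main4}, we cover the Hamiltonian cycles by cubes on which the $c_{k}$ are polynomials whose top terms are given by linking numbers. We then show that these linking numbers can be prescribed modulo two, and prescribe them so that the top terms force equidistribution.

Fix a spatial embedding $f$ of $K_{n}$, an ordering $x_{1},\ldots,x_{n}$ of the vertices, and $N\le n/4$. For $1\le i\le N$, the $i$-th {\it block} is $(x_{4i-3},x_{4i-2},x_{4i-1},x_{4i})$. For $\xi\in\{0,1\}^{N}$, exchange the two middle vertices of each block with $\xi_{i}=1$, and let $\gamma_{\xi}$ be the Hamiltonian cycle given by the new ordering. The exchange alters the path through the $i$-th block by a closed chain $C_{i}$. If the block is $(a,b,c,e)$, then modulo two $C_{i}$ is the $4$-cycle through $a,b,e,c$. The chains $C_{i}$ are mutually disjoint.

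The following lemma extends to all orders the formula of Taniyama-Yasuhara \cite{TY01} for $a_{2}$ on the graph $D_{4}$; see also \cite{F02}.

\begin{Lemma}\label{cube}
The function $\xi\mapsto c_{k}(f(\gamma_{\xi}))$ is a multilinear polynomial of degree at most $2k$ with integer coefficients. For $i_{1}<\cdots<i_{2k}$, the coefficient of $\xi_{i_{1}}\cdots\xi_{i_{2k}}$ is
\[
\sum_{D}w(D)\prod_{\{a,b\}\in D}\lk(C_{i_{a}},C_{i_{b}}),
\]
where $D$ runs over the perfect matchings of $1,\ldots,2k$.
\end{Lemma}

\begin{proof}
In Proposition \ref{trace} (1), the three edges in the $i$-th block contribute a factor $G_{i}+\xi_{i}(G_{i}'-G_{i})$. Here $G_{i}$ and $G_{i}'$ are the products of exponentials along the two paths, so $G_{i}'-G_{i}=C_{i}+(\text{terms of higher degree})$. The coefficient of $\xi_{i_{1}}\cdots\xi_{i_{j}}$ is therefore $\tau(C_{i_{1}}\cdots C_{i_{j}}+\text{terms of higher degree})$. Now apply Propositions \ref{trace} and \ref{weight}. The coefficients are integers because the function is integer valued on $\{0,1\}^{N}$.
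\end{proof}

From now on, chains and linking numbers are taken modulo two. For a finite set $X$ of variables, let
\[
R_{X}=\F[X]/(t^{2}:t\in X).
\]
This is the graded ring associated with the degree filtration on the ring of functions $\F^{X}\to\F$. A {\it labeled} chord diagram has a variable attached to each endpoint, repetitions being allowed. For a chord $\alpha$, let $y_{\alpha}\in R_{X}$ be the product of its two labels. For a set $D$ of chords, let $y_{D}=\prod_{\alpha\in D}y_{\alpha}$.

\begin{Lemma}\label{diagram}
For each $d\ge2$ there is a labeled chord diagram ${\mathcal D}$ with at most $40d^{6.33}$ chords such that the elements
\[
P_{k}=\sum_{D\subset{\mathcal D},\ |D|=k}w(D)\,y_{D}\in R_{X}
\]
satisfy
\[
\dim R_{X}/(P_{2},\ldots,P_{d})\le\Big(\frac{1+3^{-d}}{2}\Big)^{d-1}2^{|X|}.
\]
\end{Lemma}

\begin{proof}
If $Q\in R_{X}$ has no constant term, then $Q^{2}=0$. Let $\rho(Q)$ be the rank of multiplication by $Q$, divided by $\dim R_{X}$. Then $\theta(Q)=1-2\rho(Q)\ge0$ is the relative dimension of the homology of this differential. Both numbers are unchanged when unused variables are added. If $Q$ and $Q'$ involve disjoint sets of variables, then
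\begin{equation}\label{kunneth}
\rho(QQ')=\rho(Q)\rho(Q'),\qquad\theta(Q+Q')=\theta(Q)\theta(Q'),
\end{equation}
the second equality being the K\"unneth formula.

We use only diagrams in which every chord joins the upper half of the circle to the lower half. Given two of them, let $D\sqcup D'$ be obtained by placing $D'$ to the right of $D$ on both halves. Let $D\vee D'$ be obtained by placing $D'$ to the right of $D$ on the upper half and to the left on the lower half. No chord of $D$ crosses a chord of $D'$ in the first diagram, and all do in the second. Let $Q(D)=\sum_{I}y_{I}$, summed over the non-empty sets $I$ of pairwise non-crossing chords of $D$. Then
\[
Q(D\vee D')=Q(D)+Q(D'),\qquad Q(D\sqcup D')=Q(D)+Q(D')+Q(D)Q(D').
\]
Define $D*D'=(D\sqcup D')\vee D\vee D'$, where the two copies of $D$ carry the same labels, and likewise for $D'$. Then $Q(D*D')=Q(D)Q(D')$.

Let $E_{1}$ consist of two crossing chords with four distinct labels. For $k\ge2$, let $E_{k}$ be the $\vee$-product of five copies of $E_{\lfloor k/2\rfloor}*E_{\lceil k/2\rceil}$, with disjoint sets of variables for the ten factors. Then $Q(E_{k})$ is homogeneous of degree $2k$. We claim that $\theta(Q(E_{k}))\le1/3$, or equivalently $\rho(Q(E_{k}))\ge1/3$. For $k=1$ we have $\theta=1/4$. For $k\ge 2$, induction and (\ref{kunneth}) give $\theta\le(1-2/9)^{5}<1/3$. The numbers $m_{k}$ of chords satisfy $m_{1}=2$ and $m_{k}=10(m_{\lfloor k/2\rfloor}+m_{\lceil k/2\rceil})$. Hence $m_{k}\le2\cdot20^{\lceil\log_{2}k\rceil}\le40k^{4.33}$.

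Let ${\mathcal D}$ be the $\vee$-product of $d$ copies of each of $E_{2},\ldots,E_{d}$, all with disjoint sets of variables. It has at most $40d^{6.33}$ chords. Since $y_{\alpha}(1+y_{\alpha})=y_{\alpha}$, the definition of $w$ gives
\[
\sum_{D\subset{\mathcal D}}w(D)y_{D}=\sum_{I\text{ non-crossing}}y_{I}\prod_{\alpha\notin I}(1+y_{\alpha})=\big(1+Q({\mathcal D})\big)\prod_{\alpha\in{\mathcal D}}(1+y_{\alpha}).
\]
The operation $*$ doubles every chord, so the chords of ${\mathcal D}$ fall into pairs with equal $y_{\alpha}$. As $(1+y_{\alpha})^{2}=1$, the last product is $1$. Thus $P_{k}$ is the sum of the $d$ copies of $Q(E_{k})$, and $\theta(P_{k})\le3^{-d}$. The elements $P_{2},\ldots,P_{d}$ involve disjoint sets of variables. So the quotient is a tensor product, of relative dimension $\prod_{k}(1-\rho(P_{k}))=\prod_{k}(1+\theta(P_{k}))/2$.
\end{proof}

Next we show that the linking form of a spatial complete graph is far from every form of low rank. The proof combines Theorem \ref{CG} with the rank bound for tournament matrices \cite{dC91}. A similar use of such matrices appears in \cite{FK22}.

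\begin{Lemma}\label{rank}
Let $G$ be a spatial complete graph with at least $6r+26$ vertices, and let $B$ be a bilinear form of rank at most $r$ on $H_{1}(G;\F)$. For a uniformly random ordered pair $(C,C')$ of disjoint $4$-cycles of $G$, the probability that $\lk(C,C')\ne B(C,C')$ is at least $12^{-8}(6r+16)^{-2}$.
\end{Lemma}

\begin{proof}
Call a set of twelve vertices {\it good} if $B=\lk$ on all ordered pairs of disjoint $4$-cycles inside it. Fix ten vertices, consisting of two disjoint triangles $T,T'$ and four vertices $1,2,3,4$. Let $Y$ be a set of further vertices such that any two of them form a good set with these ten. We claim that $|Y|\le6r+15$.

For a closed chain $C$, let $|C|\in\F$ be the parity of its number of edges. On closed chains disjoint from $T$ and $T'$, define
\[
B'(C,C')=B(C+|C|T,\,C'+|C'|T')+|C|\,\lk(T,\,C'+|C'|T')+|C'|\,\lk(C,T').
\]
This is a bilinear form of rank at most $r+2$. Let $x,y\in Y$ be distinct, and let $\Delta,\Delta'$ be disjoint triangles on $\{x,y,1,2,3,4\}$. The chain $\Delta+T$ is the sum of the three quadrilaterals of a prism, and so is $\Delta'+T'$. Hence $B$ and $\lk$ agree on $(\Delta+T,\Delta'+T')$, which means that $B'(\Delta,\Delta')=\lk(\Delta,\Delta')$.

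Write $[abc]$ for a triangle. For $j\in\{2,3,4\}$, let $j',j''$ be the other two elements of this set. For all $x,y\in Y$, put
\[
g(x)=\sum_{j=2}^{4}B'([x1j],[1j'j'']),\qquad A(x,y)=g(x)+\sum_{j=2}^{4}B'([x1j],[yj'j'']).
\]
The matrix $A$ has rank at most $3(r+2)+1$. Let $x\ne y$. We have $[xyj]=[xy1]+[x1j]+[y1j]$ and $[234]+\sum_{j}[1j'j'']=0$. So the four pairs of disjoint triangles on $\{x,y,1,2,3,4\}$ in which $x$ and $y$ lie on the same triangle have total linking number
\[
B'([xy1],[234])+\sum_{j=2}^{4}B'([xyj],[1j'j''])=g(x)+g(y).
\]
The other six pairs are $([x1j],[yj'j''])$ and $([y1j],[xj'j''])$. Thus Theorem \ref{CG} gives $A(x,y)+A(y,x)=1$. The matrix $A+A^{T}$ is therefore the sum of the all-ones matrix and the identity, and has rank at least $|Y|-1$. Hence $|Y|-1\le6r+14$, as claimed.

Now choose at random the ten vertices, then $6r+16$ further vertices, and then two of the latter. The resulting set of twelve vertices is uniformly distributed. By the claim, it fails to be good with probability at least $(6r+16)^{-2}$. In that event, a random sequence of eight distinct vertices from it gives two $4$-cycles with $\lk\ne B$ with probability at least $12^{-8}$.
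\end{proof}

Let $d=\lfloor n^{1/27}\rfloor$, and let ${\mathcal D}$ be the diagram of Lemma \ref{diagram}. Let $M$ be its number of chords, and number its endpoints $1,\ldots,2M$ in cyclic order. Put $s=\lfloor n/(16M)\rfloor$ and $N=2Ms$. Divide $\{1,\ldots,N\}$ into consecutive intervals $V_{1},\ldots,V_{2M}$ of length $s$. We call an ordering of the vertices {\it admissible} if there are chains
\[
U_{a}=\sum_{i\in V_{a}}u_{i}C_{i}\qquad(u_{i}\in\F,\ a=1,\ldots,2M)
\]
such that, for $a\ne b$, we have $\lk(U_{a},U_{b})=1$ exactly when $\{a,b\}$ is a chord of ${\mathcal D}$.

\begin{Lemma}\label{admissible}
If $n$ is larger than an absolute constant, a uniformly random ordering is admissible with probability at least $1-6^{-d}$.
\end{Lemma}

\begin{proof}
Suppose first that, for every chord $\{a,b\}$, the matrix $(\lk(C_{i},C_{j}))_{i\in V_{a},j\in V_{b}}$ has rank at least $4M$. We choose the chains chord by chord. Requiring $U_{a}$ and $U_{b}$ to have linking number zero with all the chains already chosen imposes at most $2M-2$ linear conditions on each. This lowers the rank of the pairing by less than $4M$, so we can still arrange that $\lk(U_{a},U_{b})=1$. Hence the ordering is admissible.

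Now fix a chord $\{a,b\}$. Reveal the blocks of $V_{a}$ and $V_{b}$ in $s$ steps, one block of each per step. At least $n/2$ vertices always remain unrevealed. Suppose that the part of the matrix seen so far has rank $r<4M$, and choose an invertible $r\times r$ submatrix $H=(\lk(C_{i},C_{j}))$. On closed chains supported on the unrevealed vertices, define
\[
B(C,C')=\sum_{i,j}\lk(C,C_{j})\,(H^{-1})_{ji}\,\lk(C_{i},C').
\]
This form has rank at most $r$. If the next two $4$-cycles $C,C'$ satisfy $\lk(C,C')\ne B(C,C')$, then bordering $H$ by the new row and column gives an invertible matrix, and the rank increases. By Lemma \ref{rank}, this has conditional probability at least $\delta=12^{-8}(24M+16)^{-2}$.

Divide the steps into $4M$ stages of at least $\lfloor s/(4M)\rfloor$ steps each. If the final rank is below $4M$, then in some stage the rank is below $4M$ and does not increase. Summing over the stages and the chords, the probability of failure is at most
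\[
4M^{2}(1-\delta)^{\lfloor s/(4M)\rfloor}\le4M^{2}\exp(-c\,n/M^{4})
\]
for an absolute constant $c>0$ and large $n$. Since $n\ge d^{27}$ and $M\le40d^{6.33}$, we have $n/M^{4}\ge40^{-4}d^{1.68}$. So the bound is below $6^{-d}$ for large $n$.
\end{proof}

The last step bounds a set of zeros by the top terms of its equations. This is the Hilbert function method of Smolensky \cite{S93}.

\begin{proof}[Proof of Theorem \ref{main4}]
We may assume that $n$ is large. Fix an admissible ordering, the coefficients $u_{i}$, and $\xi^{0}\in\F^{N}$. Let $\sigma(a)\in X$ be the label of the endpoint $a$ of ${\mathcal D}$. For ${\bf t}=(t_{x})\in\F^{X}$, define $\xi({\bf t})$ by $\xi_{i}=\xi^{0}_{i}+u_{i}t_{\sigma(a)}$ for $i\in V_{a}$. Put
\[
F_{k}({\bf t})=c_{k}(f(\gamma_{\xi({\bf t})}))\bmod 2.
\]
By Lemma \ref{cube}, $F_{k}$ has degree at most $2k$. We compute its part of degree $2k$ in $R_{X}$. A monomial in $\xi$ with two indices in the same interval contributes zero, since it produces a square. Summing the other monomials over each interval, we obtain
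\[
\sum_{a_{1}<\cdots<a_{2k}}\ \sum_{D}w(D)\prod_{\{i,j\}\in D}\lk(U_{a_{i}},U_{a_{j}})\ \sigma(a_{1})\cdots\sigma(a_{2k}).
\]
A product of linking numbers here is $1$ exactly when all its pairs are chords of ${\mathcal D}$. So this element is $P_{k}$.

Let $b\in\F^{d-1}$, and let $\Omega\subset\F^{X}$ be the set where $F_{k}=b_{k}$ for all $k=2,\ldots,d$. The ideal of functions vanishing on $\Omega$ has codimension $|\Omega|$ and contains each $F_{k}-b_{k}$. Its associated graded ideal in $R_{X}$ has the same codimension and contains each $P_{k}$. By Lemma \ref{diagram},
\[
|\Omega|/2^{|X|}\le2^{1-d}(1+3^{-d})^{d-1}.
\]

If $\xi^{0}$ and ${\bf t}$ are independent and uniformly random, then $\xi({\bf t})$ is uniformly random. So, for an admissible ordering, the same bound holds for the proportion of $\xi\in\F^{N}$ for which $f(\gamma_{\xi})$ has the residues $b$. If the ordering and $\xi$ are independent and uniformly random, then $\gamma_{\xi}$ is a uniformly random Hamiltonian cycle. Thus Lemma \ref{admissible} gives
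\[
\pi(b)\le2^{1-d}(1+3^{-d})^{d-1}+6^{-d}.
\]
The numbers $\pi(b)-2^{1-d}$ sum to zero, and their positive parts sum to at most
\[
(1+3^{-d})^{d-1}-1+2^{d-1}6^{-d}=O(d\,3^{-d}).
\]
The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{almost}]
Since $c_{2}=-a_{2}$, the proportion with Arf invariant one is the sum of $\pi(b)$ over all $b$ with $b_{2}=1$. Knots of a given type all have the same $b$, so their proportion is at most $\pi(b)$. Both assertions now follow from Theorem \ref{main4}, because $d\,3^{-d}$ and $2^{1-d}$ are $O(2^{-n^{1/27}})$.
\end{proof}

\begin{Example}\label{random}
Choose $n$ independent points from a probability density on ${\mathbb R}^{3}$, and join them cyclically by segments. This is the random jump model of \cite{EZ17}. Almost surely the points span a rectilinear embedding of $K_{n}$, and by symmetry the polygon is distributed as a uniformly random Hamiltonian knot in it. By Corollary \ref{almost}, the polygon is knotted with probability $1-O(2^{-n^{1/27}})$, whatever the density.

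Similarly, we may apply Theorem \ref{main2} to arbitrarily large sets of such points and take expectations. It follows that, for $n\ge2k+1$, the expected value of $v$ on the random $n$-gon is a polynomial in $n$ of degree at most $k$ with constant term $\kappa(v)$.
\end{Example}

\end{document}
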